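\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\irm}{\mathrm{i}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\re}{Re}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{On the natural boundary of the degree series of a monomial map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen proved that the generating series of the $k$-degrees of a monomial map has a natural boundary when the $k$-th and $(k+1)$-th eigenvalues of its matrix are complex conjugates, separated in modulus from the others, whose ratio is not a root of unity. We give a short elementary proof in every dimension and codimension. A change of variables and Fubini's theorem reduce the problem to mixed areas of polygons, whose positivity then forces a dense set of singularities. Neither mixed subdivisions nor the Skolem--Mahler--Lech theorem is needed.
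\end{abstract}
\blfootnote{2020 \emph{Mathematics Subject Classification}: 37F10, 14M25, 30B30, 52A39.}
\blfootnote{\emph{Key words and phrases}: Degree sequences, Mixed volumes, Natural boundaries.}

\section{Introduction}

The degrees of the iterates of a rational map carry more information than their exponential growth rate. Monomial maps show this clearly: the growth rate can be read from the eigenvalues of a matrix, yet the degrees need not satisfy any linear recurrence, even one with polynomial coefficients. This follows from a theorem of Nguyen~\cite{Nguyen}, and the purpose of this note is to give a simpler proof of that theorem.

Fix a projective toric variety $X$ of dimension $d\geq2$ over an algebraically closed field of any characteristic, and an ample Cartier divisor $D$ on $X$. A matrix $A\in M_d(\mathbb Z)$ with $\det A\neq0$, acting on the character lattice $M\cong\mathbb Z^d$, defines a dominant monomial map $\varphi\colon X\dashrightarrow X$. Its \emph{$k$-degrees} and their \emph{generating series} are
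\[
\deg_{D,k}(\varphi^n)=\bigl((\varphi^n)^*D^k\cdot D^{d-k}\bigr),\qquad
\Delta_{k,\varphi,D}(z)=\sum_{n\geq0}\deg_{D,k}(\varphi^n)z^n .
\]
List the eigenvalues of $A$ with multiplicity so that $|\mu_1|\geq\dots\geq|\mu_d|$. The growth rate of the $k$-degrees is the \emph{dynamical degree} $\lambda_k=|\mu_1\cdots\mu_k|$, by~\cite{FW,Lin}.

When $|\mu_k|>|\mu_{k+1}|$, Favre and Wulcan~\cite[Theorem~D]{FW} showed that $\lambda_k^{-n}\deg_{D,k}(\varphi^n)$ has a positive limit. Hu~\cite[Theorem~1.5]{Hu} has recently obtained the same conclusion for all dominant rational maps with $\lambda_k^2>\lambda_{k-1}\lambda_{k+1}$. When $|\mu_k|=|\mu_{k+1}|$, the normalized degrees may oscillate. Building on work of Hasselblatt--Propp~\cite{HP} and Bedford--Kim~\cite{BK}, Lin and Wulcan~\cite[Theorem~C$'$]{LW} proved that $\Delta_{k,\varphi,D}$ is not rational if $X$ is simplicial and the hypotheses below hold. Nguyen strengthened this by showing that the circle of convergence is a \emph{natural boundary}: the series extends analytically across none of its points.

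\begin{theoremA}[Nguyen~\cite{Nguyen}]
Let $X$, $D$, $A$ and $\varphi$ be as above, and let $1\leq k\leq d-1$. Suppose that
\begin{itemize}
\item $|\mu_{k-1}|>|\mu_k|=|\mu_{k+1}|>|\mu_{k+2}|$, where the first inequality is omitted if $k=1$ and the last if $k=d-1$;
\item $\mu_{k+1}=\overline{\mu_k}$, and $\mu_{k+1}/\mu_k$ is not a root of unity.
\end{itemize}
Then the circle $|z|=\lambda_k^{-1}$ is a natural boundary of $\Delta_{k,\varphi,D}$. Consequently, this series is neither algebraic nor holonomic over $\mathbb C(z)$.
\end{theoremA}

Put $\theta=\arg\mu_k$. The plan is to prove that
\begin{equation}\label{eq:asymptotic}
\lambda_k^{-n}\deg_{D,k}(\varphi^n)=g(n\theta)+o(1)
\end{equation}
for a continuous periodic function $g$ that is piecewise of the form $a\cos t+b\sin t$, and then to obtain a singularity from each non-zero Fourier coefficient $\widehat g(m)$. This plan is due to Nguyen, as is the observation that $(m^2-1)\widehat g(m)$ satisfies a linear recurrence. It has two substantial parts, and we replace the argument for each.

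The first part is~\eqref{eq:asymptotic}. In~\cite{Nguyen}, the fine mixed subdivisions of Huber and Sturmfels~\cite{HS} are used to express the degree exactly as a piecewise linear function of $\Lambda^kA^n$. Its dominant part is then isolated by a Lipschitz estimate and bounded below using~\cite[Theorem~A]{FW}. We pass to the limit first. After a change of variables, the two polytopes that compute the degree flatten into subspaces that meet in a plane. Fubini's theorem then writes $g$ as an integral of mixed areas of polygons, from which both its shape and its positivity can be read.

The second part is the density of the points $e^{\irm m\theta}$ with $\widehat g(m)\neq0$. In~\cite{Nguyen}, this takes two applications of the Skolem--Mahler--Lech theorem, one to prove non-rationality and one to find an arithmetic progression of non-zero coefficients. We use the single value $\widehat g(0)>0$, together with the fact that a recurrence sequence of order $J$ is determined by $J$ consecutive terms.

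The tools have precedents. Projections onto invariant subspaces describe the limit in the case $|\mu_k|>|\mu_{k+1}|$, see~\cite[Theorem~6.1]{FW}. Our slicing formula~\eqref{eq:slicing} is an elementary instance of the relation between mixed volumes and the fiber polytopes of Billera and Sturmfels~\cite{BS}; compare~\cite[\S3.7]{Esterov}. The radial limit argument of Lemma~\ref{lem:radial} is classical and goes back to Hecke~\cite{Hecke}; see also~\cite[\S2]{KL} and~\cite[Lemma~4.5]{Nguyen}. None of these results is assumed below.

Section~\ref{sec:toric} states the standard facts on mixed volumes that we use. Section~\ref{sec:aux} contains two lemmas on Fourier coefficients, and Section~\ref{sec:proof} proves Theorem~A.

\subsection*{Notations}

For a continuous $2\pi$-periodic function $g$ and $m\in\mathbb Z$, we set $\widehat g(m)=\frac1{2\pi}\int_0^{2\pi}g(t)e^{-\irm mt}\,dt$. The space $\mathbb R^0$ is a point of measure $1$, and an empty determinant equals $1$. With these conventions, the cases $k=1$ and $k=d-1$ need no separate treatment.

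\section{Toric geometry}\label{sec:toric}

\subsection{Mixed volumes}

The facts in this subsection can be found in~\cite[\S5.1]{Schneider}. Let $K,L\subset\mathbb R^d$ be non-empty compact convex sets, possibly with empty interior. Their \emph{mixed volumes} are defined by Minkowski's expansion
\begin{equation}\label{eq:minkowski}
\vol(sK+L)=\sum_{j=0}^d\binom dj\vol(K[j],L[d-j])\,s^j\qquad(s\geq0).
\end{equation}
They depend continuously on $(K,L)$ for the Hausdorff distance. For $r>0$ and $T\in\mathrm{GL}_d(\mathbb R)$, the definition gives
\begin{equation}\label{eq:scaling}
\vol\bigl((rTK)[k],(TL)[d-k]\bigr)=r^k\,|\det T|\,\vol(K[k],L[d-k]).
\end{equation}

For convex polygons $Q,Q'\subset\mathbb C$ with non-empty interior, the \emph{mixed area} $\area(Q,Q')$ is half the coefficient of $s$ in $\area(sQ+Q')$. It is given by
\begin{equation}\label{eq:area}
\area(Q,Q')=\frac12\sum_\alpha\ell_\alpha(Q)\max_{w\in Q'}\re(we^{-\irm\alpha}),
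\end{equation}
where $e^{\irm\alpha}$ runs over the outer unit normals to the edges of $Q$, and $\ell_\alpha(Q)$ is the length of the corresponding edge. The mixed area is positive: it is unchanged by translating $Q'$, and each term of~\eqref{eq:area} is positive when $0$ is interior to $Q'$.

\subsection{Degree sequences}

Up to linear equivalence, the ample divisor $D$ is torus-invariant, and so corresponds to a lattice polytope $P\subset M_{\mathbb R}=M\otimes\mathbb R$ with non-empty interior. Normalize the volume so that $M$ has covolume $1$. On a toric modification of $X$ that resolves $\varphi^n$, the pullbacks of $D$ by $\varphi^n$ and by the modification are globally generated, with polytopes $A^nP$ and $P$. Intersection numbers of such divisors are $d!$ times the mixed volumes of their polytopes, whatever the ground field. Thus
\begin{equation}\label{eq:degree}
\deg_{D,k}(\varphi^n)=d!\,\vol\bigl((A^nP)[k],P[d-k]\bigr),
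\end{equation}
see~\cite[p.~79]{Oda} and~\cite[Proposition~4.1]{FW}. This standard formula, which is also the starting point of~\cite{Nguyen}, is our only input from algebraic geometry.

\section{Two auxiliary results on periodic functions}\label{sec:aux}

In this section, $\theta\in\mathbb R\setminus2\pi\mathbb Q$ is fixed, and $g\colon\mathbb R\to\mathbb R$ is continuous and $2\pi$-periodic.

\begin{lemma}\label{lem:radial}
Let $F(z)=\sum_{n\geq0}b_nz^n$ with $b_n=g(n\theta)+o(1)$. Then $F$ converges for $|z|<1$, and
\[
\lim_{\rho\to1^-}(1-\rho)F(\rho e^{-\irm m\theta})=\widehat g(m)\qquad\text{for all }m\in\mathbb Z.
\]
\end{lemma}

\begin{proof}
The sequence $(b_n)$ is bounded, which gives convergence. Given $\varepsilon>0$, choose a trigonometric polynomial $p$ with $\sup|g-p|<\varepsilon$. Since $e^{\irm(j-m)\theta}\neq1$ for $j\neq m$,
\[
(1-\rho)\sum_{n\geq0}p(n\theta)\rho^ne^{-\irm mn\theta}
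=\sum_j\widehat p(j)\,\frac{1-\rho}{1-\rho e^{\irm(j-m)\theta}}
\xrightarrow[\rho\to1^-]{}\widehat p(m).
\]
We have $|\widehat g(m)-\widehat p(m)|<\varepsilon$, and $|b_n-p(n\theta)|<\varepsilon$ for all large $n$. As $(1-\rho)\sum\rho^n=1$, it follows that $\limsup_{\rho\to1^-}|(1-\rho)F(\rho e^{-\irm m\theta})-\widehat g(m)|\leq2\varepsilon$.
\end{proof}

We call $g$ \emph{piecewise sinusoidal} if there are points $t_1<\dots<t_J<t_{J+1}=t_1+2\pi$ such that $g$ is a linear combination of $\cos t$ and $\sin t$ on each interval $(t_j,t_{j+1})$.

\begin{lemma}\label{lem:dense}
If $g$ is piecewise sinusoidal and $\widehat g(0)\neq0$, then the points $e^{-\irm m\theta}$ with $\widehat g(m)\neq0$ are dense in the unit circle.
\end{lemma}

\begin{proof}
On each $(t_j,t_{j+1})$ we have $g''=-g$, so $(m^2-1)g\,e^{-\irm mt}$ is the derivative of $(g'+\irm mg)e^{-\irm mt}$. Integrating over a period and using the continuity of $g$, we get, for all $m\in\mathbb Z$,
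\begin{equation}\label{eq:fourier}
S(m)\coloneqq2\pi(1-m^2)\,\widehat g(m)=\sum_{j=1}^J\bigl(g'(t_j^+)-g'(t_j^-)\bigr)e^{-\irm mt_j}.
\end{equation}

Let $I$ be an arc of length $\eta>0$. Since $\theta\notin2\pi\mathbb Q$, there is an integer $q\geq1$ such that $e^{-\irm q\theta}=e^{\irm\delta}$ with $0<|\delta|<\eta/(J+1)$. Then $e^{-\irm\ell q\theta}\in I$ for $J$ consecutive integers $\ell$. By~\eqref{eq:fourier}, the sequence $(S(\ell q))_{\ell\in\mathbb Z}$ satisfies the linear recurrence of order $J$ with characteristic polynomial $\prod_{j=1}^J(Z-e^{-\irm qt_j})$. The constant term is non-zero, so the recurrence can be run in both directions. If the sequence vanished at our $J$ consecutive integers, it would therefore vanish at $\ell=0$. But $S(0)=2\pi\widehat g(0)\neq0$. Hence some $m=\ell q$ has $e^{-\irm m\theta}\in I$ and $S(m)\neq0$, and so $\widehat g(m)\neq0$.
\end{proof}

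\section{Proof of Theorem A}\label{sec:proof}

We first establish~\eqref{eq:asymptotic} by a change of variables. We then show by slicing that $g$ is positive and piecewise sinusoidal, and finally apply the two lemmas.

\medskip
\noindent
\emph{Step 1: Passing to the limit.} Write $\mu_k=re^{\irm\theta}$ with $r>0$. Since $\mu_{k+1}/\mu_k=e^{-2\irm\theta}$ is not a root of unity, $\theta\notin2\pi\mathbb Q$. Split $M_{\mathbb R}$ into the $A$-invariant subspaces belonging to the eigenvalues of modulus greater than, equal to, and less than $r$. This gives real linear coordinates
\[
M_{\mathbb R}=\mathbb R^{k-1}\times\mathbb C\times\mathbb R^{d-k-1},\qquad A(x,w,y)=r\,(Bx,e^{\irm\theta}w,Cy),
\]
where the eigenvalues of $B$ have modulus $>1$ and those of $C$ have modulus $<1$. Thus $B^{-n}\to0$, $C^n\to0$, and $r^k|\det B|=\lambda_k$. After multiplying all coordinates by a constant, we may assume that $\vol$ is Lebesgue measure.

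Put $R_t(x,w,y)=(x,e^{\irm t}w,y)$ and $T(x,w,y)=(Bx,w,y)$, and consider the polytopes
\[
K_n=\{(x,w,C^ny):(x,w,y)\in P\},\qquad L_n=\{(B^{-n}x,w,y):(x,w,y)\in P\}.
\]
Then $A^nP=r^nT^nR_{n\theta}K_n$ and $P=T^nL_n$. By~\eqref{eq:degree} and~\eqref{eq:scaling},
\[
\lambda_k^{-n}\deg_{D,k}(\varphi^n)=d!\,\vol\bigl((R_{n\theta}K_n)[k],L_n[d-k]\bigr).
\]
As $n\to\infty$, the polytopes $K_n$ and $L_n$ converge to the projections
\[
K=\{(x,w,0):(x,w,y)\in P\},\qquad L=\{(0,w,y):(x,w,y)\in P\}.
\]
Mixed volumes are continuous and the group of rotations $R_t$ is compact. Therefore the functions $t\mapsto d!\,\vol((R_tK_n)[k],L_n[d-k])$ converge uniformly to the continuous $2\pi$-periodic function
\[
g(t)\coloneqq d!\,\vol\bigl((R_tK)[k],L[d-k]\bigr).
\]
Taking $t=n\theta$ proves~\eqref{eq:asymptotic}.

\medskip
\noindent
\emph{Step 2: Slicing.} Let $U\subset\mathbb R^{k-1}$ and $V\subset\mathbb R^{d-k-1}$ be the projections of the interior of $P$. They are non-empty bounded open convex sets, and they differ from the projections of $P$ by sets of measure zero. For $x\in U$ and $y\in V$, the slices
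\[
K(x)=\{w\in\mathbb C:(x,w,0)\in K\},\qquad L(y)=\{w\in\mathbb C:(0,w,y)\in L\}
\]
are polygons with non-empty interior.

Let $s>0$. A point of $sR_tK+L$ receives its first coordinate from $sR_tK$ alone, and its last coordinate from $L$ alone. The slice of $sR_tK+L$ over $(sx,y)$ is thus $se^{\irm t}K(x)+L(y)$, and Fubini's theorem gives
\[
\vol(sR_tK+L)=s^{k-1}\int_{U\times V}\area\bigl(se^{\irm t}K(x)+L(y)\bigr)\,dx\,dy.
\]
The integrand is a quadratic polynomial in $s$. Its coefficients are integrable, being linear combinations of its values at $s=1,2,3$. Comparing the coefficient of $s^k$ with~\eqref{eq:minkowski}, we find
\begin{equation}\label{eq:slicing}
g(t)=2\,k!\,(d-k)!\int_{U\times V}\area\bigl(e^{\irm t}K(x),L(y)\bigr)\,dx\,dy.
\end{equation}
In particular, $g>0$.

The polytope $K$ is defined by finitely many linear inequalities in $(x,w)$. Viewed as inequalities in $w$, they depend on $x$ only through their constant terms. Hence the arguments of the outer edge normals of $K(x)$ lie in a finite set $\mathcal A\subset\mathbb R/2\pi\mathbb Z$ independent of $x$. Likewise, those of $L(y)$ lie in a finite set $\mathcal B$ independent of $y$. By~\eqref{eq:area},
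\[
\area\bigl(e^{\irm t}K(x),L(y)\bigr)=\frac12\sum_{\alpha\in\mathcal A}\ell_\alpha(K(x))\max_{w\in L(y)}\re\bigl(we^{-\irm(\alpha+t)}\bigr),
\]
where an absent edge has length $0$.

Let $t$ range over an open interval that avoids the finite set $\{\beta-\alpha:\alpha\in\mathcal A,\ \beta\in\mathcal B\}$ modulo $2\pi$. Then $e^{\irm(\alpha+t)}$ is never an outer edge normal of $L(y)$, so each maximum is attained at a vertex that does not depend on $t$. On this interval, the integrand of~\eqref{eq:slicing} therefore has the form $a(x,y)\cos t+b(x,y)\sin t$. The functions $a$ and $b$ are integrable, being linear combinations of the values of the integrand at two nearby values of $t$. Integrating over $U\times V$ shows that $g$ is piecewise sinusoidal.

\medskip
\noindent
\emph{Step 3: Conclusion.} By~\eqref{eq:asymptotic}, Lemma~\ref{lem:radial} applies to $F(z)=\Delta_{k,\varphi,D}(z/\lambda_k)$. So $F$ is holomorphic in the unit disk, and unbounded near every point $e^{-\irm m\theta}$ with $\widehat g(m)\neq0$. Since $g$ is piecewise sinusoidal and $\widehat g(0)>0$, these points are dense in the unit circle by Lemma~\ref{lem:dense}. Hence $|z|=\lambda_k^{-1}$ is a natural boundary of $\Delta_{k,\varphi,D}$.

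A solution of a linear differential equation with polynomial coefficients extends across every point of its circle of convergence at which the leading coefficient does not vanish. Thus $\Delta_{k,\varphi,D}$ is not holonomic. Algebraic series are holonomic~\cite[Theorem~2.1]{Stanley}, so it is not algebraic either. \qed

\begin{remark}
After~\eqref{eq:degree}, the integrality of $A$ and $P$ plays no role. The proof gives a natural boundary for $\sum_n\vol((A^nP)[k],P[d-k])z^n$ whenever $A\in\mathrm{GL}_d(\mathbb R)$ satisfies the eigenvalue conditions of Theorem~A and $P$ is a polytope with non-empty interior. One cannot allow arbitrary convex bodies: for a rotation of a disk, the series is rational.
\end{remark}

\end{document}
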